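\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,theorem,a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{alg}[thm]{Algorithm}
{\theorembodyfont{\rmfamily}\newtheorem{exa}[thm]{Example}}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hbox{}\hfill$\Box$\par\medskip}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title{Constructing algebraic hulls one eigenvalue at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fieker and de Graaf showed how to compute the algebraic hull of a matrix Lie
algebra, and the integral linear dependencies among the roots of a polynomial,
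without building a splitting field. We give a short proof of this, in which an
orthogonal projection shows that it suffices to adjoin one root at a time. The
resulting algorithm for the hull is exact, works over every number field, and
runs in polynomial time.
\end{abstract}

\section{Introduction}

In characteristic $0$ one can often compute with a connected algebraic group by
computing with its Lie algebra. To do so one has to recognise the Lie algebras
that come from groups. A subalgebra $\g\subset\gl(n,F)$ is called algebraic if
it is the Lie algebra of an algebraic subgroup of $\GL(n,F)$. Every subalgebra
$\g$ lies in a smallest algebraic one, its algebraic hull $\hat\g$, and the
problem is to find a basis of $\hat\g$ from a basis of $\g$.

Chevalley \cite{chev} described the hull in terms of the integral linear
relations among eigenvalues. Over a number field these can be read off in a
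splitting field, but that field may have degree $n!$. The main result of Fieker
and de Graaf \cite{fdg} is an algorithm, given for $F=\Q$, that does without it.
They search for relations among $p$-adic approximations. Their proof combines a
zero test based on norms, Masser's bound for a basis of relations, and the
reduction of a weighted lattice, and it applies this machinery in two rounds.
The precision it requires grows with the degree of the splitting field. Lattice
reduction had earlier been used to find a single relation, see \cite{just}.

Our proof rests on one observation (Lemma \ref{lem:proj}): the space of
relations is spanned by relations that are fixed by the stabiliser of some root
$\alpha$ in the Galois group. Such a relation involves only the sums of the
roots of the irreducible factors over $F(\alpha)$, so linear algebra in
$F(\alpha)$ finds it. The hull is thus obtained with no approximations, no
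bounds on relations and no knowledge of the Galois group. Besides Chevalley's
theory we need only linear algebra and the factorisation of polynomials over
number fields. The standard polynomial-time factoring routines use lattice
reduction internally, but for correctness any routine will do.

The relations have long been studied as a submodule of the permutation module,
see \cite{dixon,girstmair} and \cite[\S4]{fdg}. Averaging a relation over the
stabiliser of a root is also a known device; Zheng \cite{zheng}, for instance,
uses it for multiplicative relations. As representation theory,
Lemma \ref{lem:proj} is an instance of Maschke's theorem and Frobenius
reciprocity, and our contribution is its use for the present problem. We also
recall a paper of Combot \cite{combot} giving a polynomial-time algorithm for
the relations among the roots of a polynomial. Its text was not available to us,
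so we could not compare the arguments, and we claim no priority for that
complexity bound.

Section \ref{sec:prelim} states the facts we quote. Section \ref{sec:perm}
proves the lemma, and Section \ref{sec:hull} deduces the main result,
Theorem \ref{thm:main}. In Section \ref{sec:dep} the same lemma gives the
integral dependencies among the roots. That section also covers the extension in
\cite{fdg} to arbitrary polynomials in the roots, which the hull no longer
needs; for this extension we shorten the original argument rather than replace
it. Section \ref{sec:exa} has two examples.

\section{Preliminaries}\label{sec:prelim}

Let $F$ be a field of characteristic $0$. For $X\in\gl(n,F)$ we write $\g_F(X)$
for the hull of $FX$. The following is in \cite[Chapter II, \S\S13--14]{chev};
see also \cite[\S7]{borel}.

\begin{thm}[Chevalley]\label{thm:chev}
\begin{enumerate}
\item A subalgebra of $\gl(n,F)$ generated by algebraic Lie algebras is
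algebraic. Every subalgebra $\g$ satisfies $[\hat\g,\hat\g]=[\g,\g]$.
\item If $X=S+N$ is the Jordan decomposition, then $\g_F(X)=\g_F(S)+FN$.
\item Let $S$ be semisimple, let $K\supset F$ be an algebraic extension, and let
$U\in\GL(n,K)$ satisfy $USU^{-1}=\diag(\lambda_1,\dots,\lambda_n)$. Then
$\g_F(S)\subset F[S]$ and $\g_K(S)=\g_F(S)\otimes K$. Moreover, $U\g_K(S)U^{-1}$
consists of the matrices $\diag(a_1,\dots,a_n)$ over $K$ such that
$\sum_i e_ia_i=0$ for every $e\in\Z^n$ with $\sum_i e_i\lambda_i=0$.
\end{enumerate}
\end{thm}

As in \cite{fdg}, we first reduce to a statement about roots. Let
$X_1,\dots,X_l$ be a basis of $\g$, with Jordan decompositions $X_i=S_i+N_i$.
The space $\sum_i\g_F(X_i)$ lies between $\g$ and $\hat\g$. By part 1 it is
therefore a subalgebra, and then an algebraic one. With part 2 this gives
\begin{equation}\label{eq:sum}
\hat\g=\sum_{i=1}^l\bigl(\g_F(S_i)+FN_i\bigr).
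\end{equation}
Next let $S$ be semisimple, let $\alpha_1,\dots,\alpha_d$ be the roots of its
minimal polynomial, and put
$$\Lambda_\Q=\Bigl\{e\in\Q^d\Bigm|\sum_j e_j\alpha_j=0\Bigr\}.$$
By part 3 we have $\g_F(S)=\g_K(S)\cap F[S]$, and $UP(S)U^{-1}$ has diagonal
entries $P(\lambda_i)$ for $P\in F[t]$. Collecting equal eigenvalues and
clearing denominators, we obtain
\begin{equation}\label{eq:crit}
\g_F(S)=\Bigl\{P(S)\Bigm| P\in F[t],\ \deg P<d,\
\sum_j e_jP(\alpha_j)=0\text{ for all }e\in\Lambda_\Q\Bigr\}.
\end{equation}

In algorithms, a number field is given by the multiplication table of a
$\Q$-basis, and is counted as part of the input. The following can be done in
deterministic polynomial time: linear algebra over $\Q$ and over $\Z$
\cite{kb}, the Jordan decomposition of a matrix $X$ over a number field $F$
(\cite[Theorem 1.2]{ls}, applied to $F[X]$), and the factorisation of
polynomials over a number field (\cite{akl}; see also
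\cite[Theorem 1.10]{ls}).

\section{The permutation module}\label{sec:perm}

Let $f\in F[t]$ be monic and square free, with roots $\alpha_1,\dots,\alpha_d$
in a splitting field $K$, and define $\Lambda_\Q$ as above. The group
$G=\Gal(K/F)$ permutes the roots, and we let it permute the standard basis
$w_1,\dots,w_d$ of $\Q^d$ in the same way. An automorphism takes a relation to a
relation, so $\Lambda_\Q$ is stable under $G$. Let $G_i$ be the stabiliser of
$\alpha_i$, and let $\Lambda_i$ be the space of vectors in $\Lambda_\Q$ that are
fixed by $G_i$.

\begin{lem}\label{lem:proj}
$\Lambda_\Q=\Lambda_1+\dots+\Lambda_d$.
\end{lem}

\begin{pf}
Let $\pi:\Q^d\to\Lambda_\Q$ be the orthogonal projection for the standard inner
product. Since $G$ preserves this inner product and $\Lambda_\Q$, it commutes
with $\pi$. As $G_i$ fixes $w_i$, it follows that $\pi(w_i)\in\Lambda_i$. The
vectors $\pi(w_i)$ span $\Lambda_\Q$.
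\end{pf}

The space $\Lambda_i$ can be described inside $F(\alpha_i)$. Let
$f=h_1\cdots h_r$ be the factorisation into monic irreducibles over that field,
and let $C_k$ be the companion matrix of $h_k$. The orbits of
$G_i=\Gal(K/F(\alpha_i))$ on the roots of $f$ are the root sets of the $h_k$.
So the vectors fixed by $G_i$ are the vectors $c^*$, for $c\in\Q^r$, defined by
$$c^*_j=c_k\quad\text{if }h_k(\alpha_j)=0.$$
The eigenvalues of $C_k$ are the roots of $h_k$, hence
\begin{equation}\label{eq:trace}
\sum_{j=1}^d c^*_jP(\alpha_j)=\sum_{k=1}^r c_k\Tr P(C_k)
\qquad\text{for all }P\in F[t].
\end{equation}
In particular, taking $P=t$,
\begin{equation}\label{eq:Li}
\Lambda_i=\Bigl\{c^*\Bigm| c\in\Q^r,\ \sum_k c_k\Tr C_k=0\Bigr\}.
\end{equation}

\section{An algorithm for the algebraic hull}\label{sec:hull}

\begin{alg}\label{alg:hull}
The input is a semisimple matrix $S$ over a number field $F$. The output is an
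$F$-basis of $\g_F(S)$.
\begin{enumerate}
\item Find the minimal polynomial $f$ of $S$, and let $d$ be its degree.
\item For each irreducible factor $q$ of $f$ over $F$, put $L=F[x]/(q)$ and do
the following.
 \begin{enumerate}
 \item Factor $f$ over $L$, and let $C_1,\dots,C_r$ be the companion matrices of
 the monic irreducible factors.
 \item Find a basis of $R=\{c\in\Q^r\mid\sum_k c_k\Tr C_k=0\}$.
 \item For each $c$ in this basis, record the equation
 $$\sum_{m=0}^{d-1}\gamma_m\sum_{k=1}^r c_k\Tr(C_k^m)=0$$
 in the unknowns $\gamma_0,\dots,\gamma_{d-1}\in F$.
 \end{enumerate}
\item Find a basis of the common solutions in $F^d$, and return the
corresponding matrices $\sum_m\gamma_mS^m$.
\end{enumerate}
\end{alg}

\begin{pf}
Steps 2(b) and 3 are linear algebra, once the elements of $L$ are written in a
basis over $\Q$ and over $F$ respectively. Put $P=\sum_m\gamma_mt^m$. Let
$\alpha_i$ be any root of $q$, and identify $L$ with $F(\alpha_i)$ by
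$x\mapsto\alpha_i$. By \eqref{eq:trace} and \eqref{eq:Li}, the equations
recorded for $q$ hold if and only if $\sum_je_jP(\alpha_j)=0$ for all
$e\in\Lambda_i$. Every root of $f$ is a root of some $q$. So by
Lemma \ref{lem:proj} the whole system is equivalent to the condition in
\eqref{eq:crit}. Finally, $I,S,\dots,S^{d-1}$ are linearly independent, so the
matrices returned form a basis.
\end{pf}

\begin{thm}\label{thm:main}
There is a deterministic polynomial-time algorithm that, given a number field
$F$ and a basis of a Lie algebra $\g\subset\gl(n,F)$, computes a basis of
$\hat\g$, and so decides whether $\g$ is algebraic. It uses only Jordan
decompositions over $F$, and factorisation and linear algebra in extensions of
$F$ of degree at most $n$.
\end{thm}

\begin{pf}
Apply Algorithm \ref{alg:hull} to the semisimple parts of the basis elements,
and use \eqref{eq:sum}. Each call treats at most $n$ fields $L$, each of degree
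at most $n$ over $F$, independently of one another. For each of them it factors
one polynomial, forms at most $n$ powers of each of at most $n$ matrices, and
solves one linear system. It ends with one more linear system. All of this takes
polynomial time by Section \ref{sec:prelim}.
\end{pf}

\noindent{\bf Remark.} The correctness proof holds over every field of
characteristic $0$. So the algorithm applies to any computable such field in
whose finite extensions one can factor polynomials and find $\Q$-linear
dependencies.

\section{Integral dependencies of roots}\label{sec:dep}

Now let $F=\Q$ and let $f\in\Z[t]$ be monic. To write down a relation we need a
numbering of the roots. Following \cite{fdg}, we take $\alpha_1,\dots,\alpha_d$
in the valuation ring $\OO$ of a finite unramified extension of $\Q_p$ in which
$f$ splits. If $f$ is square free modulo $p$, their residues are all we need.

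\begin{alg}\label{alg:roots}
Suppose that $f$ is square free modulo $p$. From $f$, the field $\OO/p\OO$ and
the residues of $\alpha_1,\dots,\alpha_d$, the following steps produce a
$\Z$-basis of $\Lambda_\Q\cap\Z^d$ in polynomial time.
\begin{enumerate}
\item For each $i$, find the monic irreducible factor $q$ of $f$ over $\Q$ with
$q(\alpha_i)\equiv0\bmod p$. Carry out steps 2(a) and 2(b) of
Algorithm \ref{alg:hull} for $q$, with $x$ standing for $\alpha_i$. Form $c^*$
for each $c$ in the basis of $R$, by testing the equations $h_k(\alpha_j)=0$
modulo $p$.
\item Return a $\Z$-basis of the integral vectors in the $\Q$-span of all the
$c^*$.
\end{enumerate}
\end{alg}

\begin{pf}
The roots are distinct modulo $p$, so a monic factor of $f$ vanishes at
$\alpha_j$ exactly when it does so modulo $p$. The coefficients of $h_k$ are
algebraic integers of $\Q(\alpha_i)$, so they lie in
$\disc(q)^{-1}\Z[\alpha_i]$. Since $p\nmid\disc(q)$, their residues can be
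computed from that of $\alpha_i$. By \eqref{eq:Li} and Lemma \ref{lem:proj} the
$c^*$ span $\Lambda_\Q$. The running time is bounded as in
Theorem \ref{thm:main}.
\end{pf}

Fieker and de Graaf also compute the dependencies among arbitrary polynomials in
the roots, which they need for their second round. We have not used this, but we
prove it in order to recover their result in full. The idea, a norm estimate
followed by lattice reduction, is theirs. We replace Masser's theorem by
Cramer's rule, and the weighted lattice by a congruence lattice. As in
\cite{fdg}, the precision grows linearly with a bound for the degree of
$K=\Q(\alpha_1,\dots,\alpha_d)$, and $K$ is not constructed.

We use the following property of an LLL-reduced basis $b_1,\dots,b_s$
\cite[(1.12)]{lll}: if the lattice contains $\ell$ independent vectors of
Euclidean length at most $H$, then $\|b_i\|\le2^{(s-1)/2}H$ for $i\le\ell$.
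By a monomial we mean a product $\mu=\alpha_1^{m_1}\cdots\alpha_d^{m_d}$ with
$0\le m_i<d$. The monomials include $1$ and span $K$ over $\Q$.

\begin{alg}\label{alg:gen}
Suppose that the $\alpha_i\in\OO$ are available to any precision. Let
$g_1,\dots,g_s\in\Z[x_1,\dots,x_d]$ and $\beta_j=g_j(\alpha_1,\dots,\alpha_d)$.
The following steps produce a $\Z$-basis of
$\Lambda'=\{e\in\Z^s\mid\sum_je_j\beta_j=0\}$.
\begin{enumerate}
\item Choose $D\ge[K:\Q]$, for instance $D=d!$. From a bound on the complex
roots of $f$, find $M\ge1$ bounding the absolute values of all complex
conjugates of all products $\mu\beta_j$, with $\mu$ a monomial.
\item Put $B=(2sDM)^s$, and choose $\nu$ with $p^\nu>(sBM)^D$.
\item Find an LLL-reduced basis $b_1,\dots,b_s$ of
$\LL=\{e\in\Z^s\mid\sum_je_j\beta_j\in p^\nu\OO\}$, and return the $b_i$ with
$\|b_i\|\le B$.
\end{enumerate}
\end{alg}

\begin{pf}
The lattice $\LL$ is the kernel of an explicit map $\Z^s\to\OO/p^\nu\OO$, so it
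is computable and has rank $s$. It contains $\Lambda'$. Let $e\in\LL$ with
$\|e\|\le B$, and put $y=\sum_je_j\beta_j$. All conjugates of $y$ lie in $\OO$,
so the integer $N_{K/\Q}(y)$ is divisible by $p^\nu$. Its absolute value is at
most $(sBM)^D<p^\nu$. Hence $y=0$, that is, $e\in\Lambda'$.

Let $\ell$ be the rank of $\Lambda'$. The trace form of $K$ is nondegenerate, so
$\Lambda'$ is the kernel of the integer matrix
$(\Tr_{K/\Q}(\mu\beta_j))_{\mu,j}$, whose entries have absolute value at most
$DM$. By Cramer's rule this kernel contains $\ell$ independent vectors whose
nonzero entries are, up to sign, minors of order $s-\ell$. These vectors have
length at most $(sDM)^s$. So $b_1,\dots,b_\ell$ have length at most $B$, and
therefore lie in $\Lambda'$. They span $\Lambda'$ over $\Q$ and are part of a
basis of $\LL\supset\Lambda'$, so they are a $\Z$-basis of $\Lambda'$. The
remaining $b_i$ are not in $\Lambda'$, and hence are longer than $B$.
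\end{pf}

The case $s=1$ decides whether $g_1(\alpha_1,\dots,\alpha_d)=0$.

\section{Examples}\label{sec:exa}

We have not implemented the algorithms. The following two cases can be done by
hand.

\begin{exa}
Let $F=\Q$ and let $S$ have minimal polynomial $f=t^4-2$. Over $\Q(\alpha)$,
where $f(\alpha)=0$, the irreducible factors are $t-\alpha$, $t+\alpha$ and
$t^2+\alpha^2$. Their companion matrices have traces $\alpha$, $-\alpha$ and
$0$, so $R$ is spanned by $(1,1,0)$ and $(0,0,1)$. The recorded equations are
$2\gamma_0+2\alpha^2\gamma_2=0$ and $2\gamma_0-2\alpha^2\gamma_2=0$. Thus $S$
and $S^3$ form a basis of $\g_\Q(S)$.
\end{exa}

\begin{exa}
Suppose that the minimal polynomial $f$ of $S$ has degree $d\ge2$ and a
$2$-transitive Galois group, and let $a\in F$ be the sum of its roots. Over
$F(\alpha)$ there are two irreducible factors, giving the traces $\alpha$ and
$a-\alpha$. Since $\alpha\notin F$, the space $R$ is zero if $a\ne0$, and is
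spanned by $(1,1)$ if $a=0$. So $\g_F(S)$ is $F[S]$ in the first case, and
consists of the elements of $F[S]$ of trace zero in the second, in agreement
with \cite[\S4]{fdg}. The computation takes place in an extension of degree $d$,
while the splitting field can have degree $d!$.
\end{exa}

\begin{thebibliography}{99}

\bibitem{borel} A. Borel, \emph{Linear Algebraic Groups}, 2nd ed., Springer,
1991.

\bibitem{chev} C. Chevalley, \emph{Th\'eorie des groupes de Lie, Tome II:
Groupes alg\'ebriques}, Hermann, 1951.

\bibitem{combot} T. Combot, Computing linear relations between polynomial roots,
\emph{Math. Comp.} (cited from memory).

\bibitem{dixon} J. D. Dixon, Polynomials with nontrivial relations between their
roots, \emph{Acta Arith.} 82 (1997), 293--302.

\bibitem{fdg} C. Fieker and W. A. de Graaf, Constructing algebraic Lie algebras,
arXiv:math/0611414 (2006).

\bibitem{girstmair} K. Girstmair, Linear relations between roots of polynomials,
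\emph{Acta Arith.} 89 (1999), 53--96.

\bibitem{just} B. Just, Integer relations among algebraic numbers, in
\emph{Mathematical Foundations of Computer Science 1989}, Lecture Notes in
Comput. Sci. 379, Springer, 1989.

\bibitem{kb} R. Kannan and A. Bachem, Polynomial algorithms for computing the
Smith and Hermite normal forms of an integer matrix, \emph{SIAM J. Comput.} 8
(1979), 499--507.

\bibitem{akl} A. K. Lenstra, Factoring polynomials over algebraic number fields,
in \emph{Computer Algebra (EUROCAL '83)}, Lecture Notes in Comput. Sci. 162,
Springer, 1983, 245--254.

\bibitem{lll} A. K. Lenstra, H. W. Lenstra, Jr. and L. Lov\'asz, Factoring
polynomials with rational coefficients, \emph{Math. Ann.} 261 (1982), 515--534.

\bibitem{ls} H. W. Lenstra, Jr. and A. Silverberg, Algorithms for commutative
algebras over the rational numbers, \emph{Found. Comput. Math.} 18 (2018),
159--180; arXiv:1509.08843.

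\bibitem{zheng} T. Zheng, Computing multiplicative relations between roots of a
polynomial, arXiv:1912.07202 (2019).

\end{thebibliography}

\end{document}
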